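\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.0cm,right=3.0cm,top=3.7cm,bottom=3.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Sliding block decoders for sofic shifts]{The window size of sliding block decoders for sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Karabed and Marcus showed that $k$-ary data can be encoded into a sofic shift, with a sliding block decoder, if the entropy exceeds $\log k$, or if it equals $\log k$ and the shift is of almost finite type. We show that in both cases the shortest decoder window is $k^{\Theta(n)}$ in the worst case, where $n$ is the number of states of the Fischer cover. In particular Ashley's linear bound for shifts of finite type has no polynomial analogue for shifts of almost finite type.
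\end{abstract}
\maketitle

\section{Introduction}

  A finite-state encoder turns arbitrary $k$-ary sequences into points of a given sofic shift $Y$. Its decoder should be a sliding block code, so that an error in the channel damages only a bounded number of decoded symbols. Adler, Coppersmith and Hassner \cite{ACH83}, building on \cite{Mar79}, proved that such an encoder exists whenever $Y$ is of finite type and $h(Y)\ge\log k$. Many constraints used in recording, the charge constraints among them, are not of finite type, and Marcus introduced the shifts of \emph{almost finite type} to include them \cite{Mar85}. Karabed and Marcus \cite{KarM88} then found encoders with sliding block decoders for every sofic shift with $h(Y)>\log k$, and for every shift of almost finite type with $h(Y)=\log k$. For other sofic shifts of entropy $\log k$ there may be none.

  The \emph{window} of the decoder governs both its size and the propagation of errors, and so one asks how short it can be made in terms of the number $n$ of states needed to present $Y$. For shifts of finite type this is understood. Ashley \cite{Ash88,Ash96} constructed encoders whose sliding block decoders look only $O(n)$ symbols ahead. If the decoder is allowed to depend on the state of the encoder, then a linear look-ahead suffices for every sofic shift; see \cite{MRS01} for this and for the known lower bounds, which are at most linear in $n$. Much less is known about the encoders of Karabed and Marcus. Their complexity was studied for one charge-constrained system by Ashley, Karabed and Siegel \cite{AKS96}. To our knowledge it has remained open whether the window can be bounded linearly, or even polynomially, in $n$.

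  In this paper we show that it cannot, and we find the correct order of growth, which is $k^{\Theta(n)}$ (see Corollary~\ref{cor:order}).

  In \S\ref{sec:lower} we give a shift of almost finite type with $2n+2$ states and entropy $\log k$ for which every sliding block decoder, of every encoder, looks at least $k^n/2$ symbols ahead, however long its memory is. The encoder must then have exponentially many states as well (see Corollary~\ref{cor:states}). A small change to the example gives entropy greater than $\log k$ and still forces an exponential window (see Theorem~\ref{thm:lower}). The proofs measure the information which the encoder has read but has not yet written.

  In \S\ref{sec:below} and \S\ref{sec:at} we construct encoders whose decoders have window $k^{O(n)}$, first when $h(Y)>\log k$ (see Theorem~\ref{thm:below}) and then for shifts of almost finite type with $h(Y)=\log k$ (see Theorem~\ref{thm:at}). Neither construction relies on the theorem of Karabed and Marcus.

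\section{Backgrounds}\label{sec:backgrounds}

  We fix notation and collect the standard facts that will be used. General references are \cite{LinM95} for symbolic dynamics and \cite{MRS01} for constrained coding.

  Write $[k]=\{0,\dots,k-1\}$, where always $k\ge2$. Logarithms are natural unless a base is shown, and the constants implied by $O(\cdot)$ are absolute. For a sequence $y$ let $y|_{(s,t]}=y_{s+1}\cdots y_t$. In a path, the edge at time $t$ leads from the state at time $t-1$ to the state at time $t$.

  A labelled graph is \emph{right resolving} if the edges leaving any state have distinct labels. In that case $u\cdot w$ denotes the end of the path which starts at $u$ and is labelled $w$, and we say that $w$ \emph{can be read} from $u$ if there is such a path. An irreducible sofic shift $Y$ has a unique irreducible right resolving presentation $G$ in which distinct states can read distinct sets of words. It is called the \emph{Fischer cover}, or Shannon cover, and by the \emph{number of states of $Y$} we mean that of $G$. If $A$ is the adjacency matrix of $G$, then $h(Y)$ is the logarithm of the spectral radius $\lambda$ of $A$. If $G$ has $n$ states, then the ratio of any two entries of a positive eigenvector of $A$ is at most $\lambda^{n-1}$. The edge shift of $G$ is denoted by $\mathsf X_G$. The shift $Y$ is of \emph{almost finite type} if $G$ is \emph{left closing}, that is, if no two distinct right asymptotic points of $\mathsf X_G$ have the same label \cite{BKM85,Mar85}.

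  \begin{definition}
    A \emph{$k$-encoder} for $Y$ is a finite graph in which every edge carries an \emph{input} in $[k]$ and an \emph{output}, every state has exactly one outgoing edge with each input, and the output of every path is a word of $Y$. It has a \emph{decoder} with \emph{memory} $m\ge0$ and \emph{anticipation} $a\ge0$ if for every path $e_{-m}\cdots e_a$ the input of $e_0$ is a function of the output of the path. The \emph{window} of the decoder is $m+a+1$.
  \end{definition}

  Encoders of rate $p:q$ are the $2^p$-encoders for the $q$th power of $Y$, so we do not treat them separately.

  The distance between two probability distributions is always the total variation distance. We use Pinsker's inequality $\sum_y|P(y)-Q(y)|\le\sqrt{2D(P\|Q)}$. We also use the following consequence of Fano's inequality, applied to an optimal coupling: if two distributions on a set of $N$ elements are at distance $\varepsilon$, then their entropies differ by at most
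  \begin{equation}\label{eq:fano}
    \varepsilon\log N+2\sqrt\varepsilon .
  \end{equation}

\section{Shifts which require long windows}\label{sec:lower}

  This section is devoted to the lower bounds.

  \begin{theorem}\label{thm:lower}
    For all $k,n\ge2$ there are shifts of almost finite type $Y$ and $Y'$, with $2n+2$ and $12n+1$ states respectively, such that $h(Y)=\log k<h(Y')$ and the following hold.
    \begin{enumerate}
      \item\label{itm:at} Every decoder of a $k$-encoder for $Y$ has anticipation at least $k^n/2$.
      \item\label{itm:below} If $n$ exceeds an absolute constant, then every decoder of a $k$-encoder for $Y'$ has window greater than $k^{n/3}$.
    \end{enumerate}
  \end{theorem}

  We describe the shifts first. Each contains two copies of one graph, which carry different weights and which typically cannot be told apart for about $k^n$ steps.

  \begin{example}\label{eg:rows}
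    The graph $G$ has two \emph{rows} of states, $\mathcal U=\{u_0,\dots,u_{n-1}\}$ and $\mathcal V=\{v_0,\dots,v_{n-1}\}$, and two further states $p$ and $q$. For every $i$ there are $k-1$ edges from $u_i$ to $u_0$, labelled $1,\dots,k-1$. For $i<n-1$ there is an edge from $u_i$ to $u_{i+1}$ labelled $0$. The row $\mathcal V$ has the same edges with the same labels. Each of the remaining edges has a \emph{private} label, which is used on no other edge. Their numbers are as follows.
    \[
      \begin{array}{c|c|c|c|c|c}
        u_{n-1}\to p & v_{n-1}\to p & p\to u_0 & p\to q & q\to u_0 & q\to v_0\\ \hline
        1 & 2 & k-1 & 1 & k-2 & 1
      \end{array}
    \]
    The vector $x$ which equals $2$ on $\mathcal V$ and $1$ elsewhere satisfies $Ax=kx$. So the shift $Y$ presented by $G$ has entropy $\log k$.

    The graph $G'$ is obtained by adding a cycle $p\to r_1\to\dots\to r_{10n-1}\to p$ through new states. Its first edge has a private label and its other edges are labelled by one new symbol. The shift $Y'$ presented by $G'$ has entropy greater than $\log k$. We extend $x$ to $G'$ by $x(r_j)=k^{j-10n}$.

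    Both graphs are irreducible and right resolving. From each state one can read a word, ending with a private label, which can be read from no other state. So they are the Fischer covers. Suppose that two bi-infinite paths with the same label are in different states at some time. Then they are in different states at all earlier times, and so no private label has occurred so far. It follows that they are at $u_i$ and $v_i$ for the same $i$. From there they can read only symbols of $[k]$ in common, and they remain in different rows for ever. Hence $Y$ and $Y'$ are of almost finite type.
  \end{example}

  Take any $k$-encoder having a decoder with memory $m$ and anticipation $a$. Restrict it to an irreducible component with no outgoing edges, and consider the stationary Markov chain which leaves each state by each of its edges with probability $1/k$. Let $U_t$ and $Y_t$ be the input and the output at time $t$, and let $\F_t$ be the $\sigma$-algebra generated by $Y_s$, $s\le t$. The chain is ergodic and has entropy $\log k$, and $U_{t+1}$ is uniform and independent of the chain up to time $t$.

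  The inputs up to time $t-a$ are $\F_t$-measurable. We call $Z_t=U|_{(t-a,t]}$ the \emph{buffer} at time $t$. For a random variable $\zeta$ with finitely many values, write $\Prob(\zeta\mid\F)$ for the conditional probability of the value which $\zeta$ actually takes. Put
  \[ b_t=-\log\Prob(Z_t\mid\F_t),\qquad P_t(y)=\Prob(Y_{t+1}=y\mid\F_t). \]
  Since $Z_t$ takes at most $k^a$ values,
  \begin{equation}\label{eq:tail}
    \Prob(b_t>a\log k+\theta)\le e^{-\theta}\qquad(\theta\ge0).
  \end{equation}

  \begin{lemma}\label{lmm:buffer}
    The output process has entropy $\log k$, and almost surely
    \[ b_{t+1}-b_t=\log\big(kP_t(Y_{t+1})\big). \]
  \end{lemma}
  \begin{proof}
    Compute $\Prob(Z_t,U_{t+1},Y_{t+1}\mid\F_t)$ in two ways. Revealing the variables in the order written gives $e^{-b_t}k^{-1}e^{-\rho_t}$, where $\rho_t=-\log\Prob(Y_{t+1}\mid\F_t,Z_t,U_{t+1})\ge0$. Revealing $Y_{t+1}$ first gives $P_t(Y_{t+1})e^{-b_{t+1}}$, because $U_{t+1-a}$ is $\F_{t+1}$-measurable. So
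    \[ b_{t+1}-b_t=\log\big(kP_t(Y_{t+1})\big)+\rho_t. \]
    Taking expectations shows that the output process has entropy $\log k+\E\rho_t$. As a factor of the chain it has entropy at most $\log k$. Hence $\rho_t=0$.
  \end{proof}

  Now let the encoder be one for $Y$ or for $Y'$, and put $\delta=0$ or $\delta=k^{-10n}$ accordingly. The points without private labels form a proper subshift of $[k]^{\mathbb Z}$, whose entropy is less than $\log k$. By Lemma~\ref{lmm:buffer} and ergodicity, private labels occur infinitely often in the past. So the state $s_t$ of the Fischer cover at time $t$ is well defined and $\F_t$-measurable. Put
  \[ c_t=b_t-\log x(s_t),\qquad Q(s,y)=\frac{x(s\cdot y)}{k\,x(s)}, \]
  with $Q(s,y)=0$ if $y$ cannot be read from $s$. The sum $\sum_yQ(s,y)$ is $1+\delta$ for $s=p$ and is $1$ for all other states. The restriction of $Q$ to the edges of $G$ is stochastic, and we call the Markov chain which it defines the \emph{Parry chain}. While the Parry chain is in a row it reads independent uniform symbols of $[k]$, except that a $0$ drawn at the last state of the row is replaced by an edge to $p$.

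  \begin{lemma}\label{lmm:close}
    We have $\E\sum_y|P_t(y)-Q(s_t,y)|\le3\sqrt\delta$ and $\E|c_{t+1}-c_t|\le6\sqrt\delta$.
  \end{lemma}
  \begin{proof}
    By Lemma~\ref{lmm:buffer} the variable $\xi=c_{t+1}-c_t$ equals $\log\big(P_t(Y_{t+1})/Q(s_t,Y_{t+1})\big)$, and by stationarity $\E\xi=0$. Let $\bar Q$ be $Q$ with its rows normalised. Then
    \[ \E\, D\big(P_t\,\|\,\bar Q(s_t,\cdot)\big)\le\E\xi+\log(1+\delta)\le\delta, \]
    and Pinsker's inequality bounds the first expectation by $\sqrt{2\delta}+\delta\le3\sqrt\delta$. Since $\log\theta\le\theta-1$, the negative part of $\xi$ has mean at most $\E\sum_y|P_t(y)-Q(s_t,y)|$. Its positive part has the same mean.
  \end{proof}

  \begin{proof}[Proof of Theorem~\ref{thm:lower}]
    Let $W=m+a+1$. The decoder provides a map $\Phi$ with
    \[ Z_0=\Phi\big(Y|_{(-W,0]},\,Y|_{(0,a]}\big). \]
    We extend it arbitrarily to all pairs of words of these lengths.

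    (\ref{itm:at}) Here $\delta=0$. By Lemma~\ref{lmm:close} the output process is that of the stationary Parry chain, and $c_t$ is shift invariant, hence equal to a constant $c$. So, given $\F_0$, the buffer $Z_0$ is uniformly distributed on a set of $e^cx(s_0)$ elements.

    With positive probability the past ends with $1^W$ at $u_0$, and with positive probability it ends with $1^W$ at $v_0$. Compare the conditional distributions of $Z_0$ for a past of each kind. They are uniform on sets of sizes $e^c$ and $2e^c$, so their distance is at least $1/2$. On the other hand they are the images under $\Phi(1^W,\cdot)$ of the distributions of the next $a$ labels from $u_0$ and from $v_0$. These can be coupled so as to agree unless $0^n$ occurs among $a$ uniform symbols. Therefore $1/2\le ak^{-n}$.

    (\ref{itm:below}) Here $\sqrt\delta=k^{-5n}$. Suppose that $W\le k^{n/3}$, and let $T=k^{2n}$. Below, $o(1)$ denotes a quantity which tends to $0$ as $n\to\infty$, uniformly in $k$ and in the encoder. We shall estimate $\E(b_0\mid s_0\in\mathcal R)$ for a row $\mathcal R$ in two incompatible ways.

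    We begin by comparing the process with the Parry chain. By Lemma~\ref{lmm:close} the new cycle is entered at a given time with probability at most $4\sqrt\delta$, so $s_t$ is outside $G$ with probability at most $40n\sqrt\delta$. Coupling one step at a time, and using Lemma~\ref{lmm:close} again, we obtain the following.
    \begin{enumerate}
      \item[(a)] The distribution of the path during $[t,t+2T]$ given $\F_t$ is at mean distance $O(k^{-3n})$ from that of the Parry chain started at $s_t$. The distance is counted as $1$ when $s_t$ is outside $G$.
    \end{enumerate}
    From any state the Parry chain moves to $u_0$ or $v_0$ with probability at least $1/2$, so it is at $p$ after $n+1$ steps with probability at least $k^{-n}/2$. Hence after $T$ steps it is within $(1-k^{-n}/2)^{\lfloor T/(n+1)\rfloor}=O(k^{-3n})$ of its stationary distribution $\mu$. Together with (a) this gives the following.
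    \begin{enumerate}
      \item[(b)] The distribution of the path during $[t+T,t+2T]$ given $\F_t$ is at mean distance $O(k^{-3n})$ from that of the stationary Parry chain.
    \end{enumerate}
    A stay of the Parry chain in either row has mean length $k+\dots+k^n$. Between two stays it spends at most two steps in $\{p,q\}$, and the next row is $\mathcal V$ with probability $2/k^2\le1/2$. So $\mu(\{p,q\})\le2k^{-n}$, and by (b) we have $\Prob(s_0\in\mathcal R)\ge k^{-2}$ for both rows when $n$ is large.

    For the first estimate put $\tau=T+a$. The variable $c_{-\tau}$ is $\F_{-T}$-measurable, and $\E|c_0-c_{-\tau}|\le6\tau\sqrt\delta=O(k^{-3n})$. By \eqref{eq:tail} the $L^2$ norm of $c_{-\tau}$ is $O((W+n)\log k)$. By (b) the variable $\Prob(s_0\in\mathcal R\mid\F_{-T})-\Prob(s_0\in\mathcal R)$ has $L^1$ norm $O(k^{-3n})$, and so $L^2$ norm $O(k^{-3n/2})$. The Cauchy--Schwarz inequality gives
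    \[ \E\big(c_0\,1_{s_0\in\mathcal R}\big)=\Prob(s_0\in\mathcal R)\,\E c_0+O\big((W+n)k^{-3n/2}\log k\big). \]
    Thus $\E(c_0\mid s_0\in\mathcal R)=\E c_0+o(1)$ for both rows, which means that
    \begin{equation}\label{eq:gap}
      \E(b_0\mid s_0\in\mathcal V)-\E(b_0\mid s_0\in\mathcal U)=\log2+o(1).
    \end{equation}

    For the second estimate, note that $\E(b_0\mid\F_0)$ is the entropy of the distribution of $Z_0$ given $\F_0$. For a word $\alpha$ of length $W$, let $\gamma(\alpha)\le W\log k$ be the entropy of $\Phi(\alpha,\beta)$ with $\beta$ uniform on $[k]^a$. Let $\bar\gamma$ be the average of $\gamma$ over $[k]^W$. The stationary Parry chain stays in one row throughout $[-W,a]$ except with probability $O(Wk^{-n})$. With (a) and (b) this has two consequences. First, the distribution of $Y|_{(0,a]}$ given $\F_0$ is at mean distance $O(Wk^{-n})$ from the uniform one on $[k]^a$. Second, the pair formed by the row of $s_0$ and the word $Y|_{(-W,0]}$ is within $O(Wk^{-n})$ of an independent pair in which the word is uniform on $[k]^W$. Using \eqref{eq:fano} for the first equality, we get
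    \begin{align*}
      \E\big(b_0\,1_{s_0\in\mathcal R}\big)
      &=\E\big(\gamma(Y|_{(-W,0]})\,1_{s_0\in\mathcal R}\big)+O\big(W^2k^{-n}\log k+\sqrt{Wk^{-n}}\big)\\
      &=\Prob(s_0\in\mathcal R)\,\bar\gamma+O\big(k^{-n/3}\log k\big).
    \end{align*}
    So $\E(b_0\mid s_0\in\mathcal R)=\bar\gamma+o(1)$ for both rows. This contradicts \eqref{eq:gap} when $n$ is large.
  \end{proof}

  State splitting \cite{ACH83}, applied with the vector $x$, gives a $k$-encoder for $Y$ with at most $3n+2$ states whose decoding depends on the state. A sliding block decoder needs a far larger encoder.

  \begin{corollary}\label{cor:states}
    If a $k$-encoder for the shift $Y$ of Example~\ref{eg:rows} has a decoder, then it has at least $\sqrt{k^n/2}$ states.
  \end{corollary}
  \begin{proof}
    Let it have $N$ states and a decoder with memory $m$. Consider two paths $e_{-m}\cdots e_{N^2}$ and $e'_{-m}\cdots e'_{N^2}$ with the same output. Their pair of states repeats between the times $0$ and $N^2$. Going round this loop gives arbitrarily long paths with equal outputs which begin with $e_{-m}\cdots e_0$ and $e'_{-m}\cdots e'_0$. So $e_0$ and $e'_0$ have the same input. Hence there is a decoder with anticipation $N^2$, and $N^2\ge k^n/2$.
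  \end{proof}

  \begin{remark}
    Some authors allow the memory of a decoder to be negative. A decoder of that kind is also one with memory $0$ and the same anticipation, so Theorem~\ref{thm:lower} shows that its anticipation is exponential. We make no claim about $m+a+1$ when $m<0$.
  \end{remark}

\section{Encoders below capacity}\label{sec:below}

  When the entropy exceeds $\log k$, the excess is at least $k^{-O(n)}$. This leaves room to mark the beginning of each codeword of a long block code.

  \begin{theorem}\label{thm:below}
    Let $Y$ be an irreducible sofic shift with $n$ states and $h(Y)>\log k$. Then $Y$ has a $k$-encoder with a decoder of window $k^{O(n)}$.
  \end{theorem}
  \begin{proof}
    Let $G$ be the Fischer cover and $\lambda>k$ its spectral radius. The minimal polynomial of $\lambda$ takes a nonzero integer value at $k$, and its roots have modulus at most $\lambda$. So if $\lambda\le2k$ then $\lambda-k\ge(3k)^{1-n}$. In any case
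    \begin{equation}\label{eq:excess}
      \log(\lambda/k)\ge k^{-3n}/2 .
    \end{equation}
    Let $N=k^{Cn}$, where $C$ is a large absolute constant, and let $\ell_0=\lceil4n+\log_2(2n(N+2n))\rceil$.

    Some state has two outgoing edges. Through them pass cycles of length at most $n$, whose labels $\alpha$ and $\beta$ begin with different symbols. By the theorem of Lyndon and Sch\"utzenberger \cite{LynS62}, an equation $\alpha^j\beta^2=\gamma^i$ with $i,j\ge2$ would force $\alpha$ and $\beta$ to be powers of one word. So $\alpha^j\beta^2$ is not a proper power. Choose $j\ge2$ so that its length $\ell$ lies in $[\ell_0,\ell_0+n]$. Its lexicographically least cyclic shift $z$ is a Lyndon word, and therefore two distinct occurrences of $z$ never overlap. The word $z$ labels a cycle at some state $u$.

    A positive eigenvector shows that at most $\lambda^{i+n}$ paths of length $i$ leave any state, and that at least $\lambda^i$ leave some state. Choose states $v,v'$ joined by at least $\lambda^N/n$ paths of length $N$. Extend all these paths to cycles at $u$ by fixed paths from $u$ to $v$ and from $v'$ to $u$, each shorter than $n$. An occurrence of $z$ at a given position in the label of such a cycle fixes at least $\ell-2n$ consecutive labels of the middle part, and so happens for at most $\lambda^{N-\ell+4n}$ of the cycles. There are at most $N+2n$ positions. By the choice of $\ell$, at least $\lambda^N/(2n)$ of the cycles have a label $w$ which does not contain $z$.

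    The corresponding words $zw$ are distinct and have a common length $L\le N+2n+\ell$. By \eqref{eq:excess} we have $(\lambda/k)^N\ge2n\,k^{2n+\ell}$ when $C$ is large, so there are at least $k^L$ of them. Assign distinct such codewords to the words of $[k]^L$. The encoder reads its input in blocks of length $L$, and while it reads one block it writes the codeword of the previous one. In a concatenation of codewords, $z$ occurs only at the beginning of a codeword. So the input at time $t$ is determined by the output during $(t,t+2L]$.
  \end{proof}

\section{Encoders at capacity}\label{sec:at}

  At entropy $\log k$ no word can be set aside as a marker. We prove that the same bound holds nevertheless.

  \begin{theorem}\label{thm:at}
    Let $Y$ be a shift of almost finite type with $n$ states and $h(Y)=\log k$. Then $Y$ has a $k$-encoder with a decoder of window $k^{O(n)}$.
  \end{theorem}

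  As in \cite{KarM88}, the aim is a right closing code from the Fischer cover $G$ to $[k]^{\mathbb Z}$ which depends only on the labels. We cut each point into long blocks and write on each block the base $k$ digits of an integer. A block whose label does not reveal the state is given an integer which does not depend on the state.

  Let $x$ be $k$ times the positive integer eigenvector of $A$ with coprime entries. A column of the adjugate of $kI-A$ is a positive integer eigenvector whose diagonal entry is at most $(2k)^{n-1}$. Hence
  \[ 2\le x(u)\le M:=\max_vx(v)\le k^{3n} \]
  for every state $u$, and $G$ has at most $nM$ edges. The \emph{weight} of a word $w$ read from $u$ is $x(u\cdot w)$. The words of length $\ell$ which can be read from $u$ have total weight $k^\ell x(u)$.

  \begin{definition}
    A word is \emph{ambiguous} if it labels two paths with different terminal states, and \emph{unambiguous} otherwise.
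  \end{definition}

  A word containing an unambiguous word is unambiguous. For each length, number the ambiguous words $w$ of that length by $\nu(w)=0,1,2,\dots$.

  \begin{remark}\label{rmk:left}
    If $y|_{(s-n^2,t]}$ is unambiguous, where $s\le t$, then it determines the states at the times $s,\dots,t$. Indeed, two paths with this label end at the same state. If they differed at time $s$, then they would differ at all the times in $[s-n^2,s]$ and a pair of distinct states would repeat, which is impossible as $G$ is left closing. This is the only place where we use that $Y$ is of almost finite type.
  \end{remark}

  \begin{lemma}\label{lmm:groups}
    There is $P=k^{O(n)}$, with $P\ge n^2+3n+2$, such that the following hold for all $\ell\ge P$.
    \begin{enumerate}
      \item\label{itm:few} There are at most $k^{\ell-1}/M$ ambiguous words of length $\ell$.
      \item\label{itm:groups} For each state $u$, the words of length $\ell$ which can be read from $u$ can be divided into groups numbered $0,\dots,x(u)-1$, each of total weight $k^\ell$, with all the ambiguous ones in group $0$.
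    \end{enumerate}
  \end{lemma}
  \begin{proof}
    (\ref{itm:few}) Let $u\ne v$. As $u$ and $v$ can read different sets of words, Moore's partition refinement gives a word of length $n$ which can be read from exactly one of them. So, summing over the words $w$ of length $n$ which can be read from both,
    \[ \sum_w\big(x(u\cdot w)+x(v\cdot w)\big)\le(1-\eta)\,k^n\big(x(u)+x(v)\big),\qquad \eta=\frac1{2Mk^n}. \]
    An ambiguous word labels two paths which are in different states at all times. Iterating the inequality, we find at most $n^2Mk^\ell(1-\eta)^{\lfloor\ell/n\rfloor}$ ambiguous words of length $\ell$. Take $P=k^{Cn}$ with $C$ so large that for all $\ell\ge P-n^2$ this number is at most $k^{\ell-1}/M$ and $k^\ell\ge2nM^4$.

    (\ref{itm:groups}) Let $\mathcal C$ be the cyclic class of $G$ in which the paths of length $\ell$ from $u$ end, and let $g$ be the greatest common divisor of $x$ on $\mathcal C$. For each state $v$ there is $i\le n$ such that $k^ix(v)$ is a sum of values of $x$ on $\mathcal C$. So $g$ divides $k^{n+1}$, and hence $k^\ell$. By Schur's bound for the Frobenius number, every multiple of $g$ which is at least $M^2$ is a sum of values of $x$ on $\mathcal C$.

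    At least $2k^{\ell-n^2}/M$ words of length $\ell-n^2$ can be read from $u$, and at least $k^{\ell-n^2}/M\ge2M^3$ of them are unambiguous. By Wielandt's bound, each can be extended by $n^2$ symbols so as to end at any given state of $\mathcal C$. For each $v$ in $\mathcal C$, put in reserve $2M^3$ unambiguous words of length $\ell$ leading from $u$ to $v$. The reserve has total weight at most $2nM^4\le k^\ell$.

    Put the ambiguous words, whose total weight is at most $k^{\ell-1}$, in group $0$. Then fill all the groups but the last in turn, as follows. Add words from outside the reserve until the missing weight lies in $[M^2,M^2+M)$. Such words are available, since more than $k^\ell$ of the total weight is still unused. The missing weight is a multiple of $g$, so at most $2M^2$ words of the reserve complete the group. As there are at most $M$ groups, the reserve suffices. The words left over have total weight $k^\ell$ and form the last group.
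  \end{proof}

  Next we cut the points of $Y$ into blocks. Call a time $s$ \emph{periodic} for $y$ if $y|_{(s-2P,s]}$ has a period less than $P$. If $p$ is the least period, then $y_{s+1-p}$ is the symbol \emph{predicted} at $s$. When $s$ is periodic, $s+1$ is periodic if and only if $y_{s+1}$ is the predicted symbol. Indeed, if the word at $s+1$ has a period $p'<P$, then $y_{s+1}=y_{s+1-p'}=y_{s+1-p'-p}=y_{s+1-p}$, and the converse is clear.

  The following is a quantitative and causal form of Krieger's marker lemma \cite{Kri82}. The polynomial bound comes from Linial's colour reduction \cite{Lin92}.

  \begin{lemma}\label{lmm:cuts}
    There are $L=k^{O(n)}$, with $L\ge P$, and a shift-commuting rule which for each $y$ in $Y$ divides $\mathbb Z$ into blocks of two kinds.
    \begin{itemize}
      \item A \emph{regular block} is an interval $(c,c']$ with $P\le c'-c\le3L$.
      \item A \emph{run block} is an interval $(c,t+L]$, where $c\le t$, all the times in $[c,t]$ are periodic and $t+1$ is not. We call $t$ its \emph{break}. Here $c=-\infty$ and $t=\infty$ are allowed.
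    \end{itemize}
    The rule has the following properties.
    \begin{enumerate}
      \item\label{itm:adjacent} No two run blocks are adjacent.
      \item\label{itm:causal} The sequence $y|_{(-\infty,s]}$ determines the blocks which end by time $s$. It also determines the left end and the kind of the block containing $s+1$, and its length if it is regular.
      \item\label{itm:local} The kind of the block containing $s$, and whether it ends at $s$, are determined by the symbols of $y$ within distance $O(L)$ of $s$.
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    Call two non-periodic times \emph{neighbours} if their distance is positive and less than $P$. Neighbours $s$ have different words $y|_{(s-2P,s]}$. Choose a prime $q=O(nM+P^2)$ greater than $nM$ and $4P^2$, and regard the word at $s$ as a polynomial $f_s$ of degree less than $2P$ over $\mathbb F_q$. As $s$ has fewer than $2P$ neighbours, there is a least $\zeta$ in $\mathbb F_q$ at which $f_s$ differs from the polynomials of all of them. Give $s$ the colour $(\zeta,f_s(\zeta))$. Neighbours get different colours. Go through the $q^2$ colours in order, and make a time of the current colour a \emph{marker} if none of its neighbours is one already.

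    The markers are non-periodic and at least $P$ apart, and every non-periodic time is at distance less than $P$ from a marker. Whether $s$ is a marker depends only on the symbols within distance $r=(q^2+3)P$ of $s$. Let $L=P+r$, and call $c$ an \emph{anchor} if $c-3L$ is a marker. Let $c$ be an anchor and $c'\le\infty$ the next one. We divide $(c,c']$ as follows.
    \begin{enumerate}
      \item[(i)] If $c'-c\le2L$, then it is one regular block.
      \item[(ii)] If $c'-c>2L$ and some time in $[c-3L+P,c]$ is not periodic, then $c'-3L<c+P$. We make two regular blocks $(c,c+L]$ and $(c+L,c']$.
      \item[(iii)] Otherwise let $t\le\infty$ be greatest such that all the times in $[c,t]$ are periodic, and make the run block $(c,t+L]$. If $t$ is finite, then $t<c'-3L\le t+P$, and we make the regular block $(t+L,c']$.
    \end{enumerate}
    If there is a first anchor, or no anchor at all, we also apply (iii) with $c=-\infty$.

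    Property (\ref{itm:adjacent}) holds because a block which ends at an anchor is regular, as is a block which follows a run block. The symbols up to time $s$ determine the markers up to time $s-r$. So the symbols up to time $c$ determine that $c$ is an anchor, which case applies, and the value of $c'$ in case (i). In cases (ii) and (iii), $c'$ is determined by the symbols up to the times $c+L$ and $t+L$ respectively. A break $t$ is known at time $t+1$. This proves (\ref{itm:causal}).

    For (\ref{itm:local}), if there is an anchor in $[s-5L,s)$, then we apply the rule from the last one. If there is none, then we are in case (iii) and the break is at least $s-4L$. It is then the time just before the first non-periodic time after $s-5L$, and we only need to find it when it is at most $s$.
  \end{proof}

  Fix a point of $\mathsf X_G$, with label $y$ and with state $u_s$ at time $s$, and divide $\mathbb Z$ by Lemma~\ref{lmm:cuts}. To each block which ends at a finite time $c'$, and each $j$ with $0\le j<x(u_{c'})$, we attach an integer $z$.

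  \smallskip\noindent\emph{Regular blocks.}
  For each state $u$ and length $\ell\ge P$, consider the pairs $(w,j)$ in which $w$ has length $\ell$ and can be read from $u$, and $0\le j<x(u\cdot w)$. By Lemma~\ref{lmm:groups} we can fix an injective map $(w,j)\mapsto z$ such that $\lfloor z/k^\ell\rfloor$ is the number of the group of $w$ and
  \begin{equation}\label{eq:regular}
    z=\nu(w)M+j\quad\text{if $w$ is ambiguous.}
  \end{equation}
  For a regular block $(c,c']$ we use this map with $u=u_c$ and $w=y|_{(c,c']}$.

  \smallskip\noindent\emph{Run blocks.}
  Let $(c,t+L]$ be a run block. Call a time $s$ in $[c,t]$ \emph{open} if some symbol other than the predicted one can be read from $u_s$. Let $x_s^+$ be the weight of the predicted symbol read from $u_s$, or $0$ if it cannot be read. Then $x_s^+\le kx(u_s)$, with strict inequality if $s$ is open. For $c\le s\le t+1$ define the set of integers
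  \[ H_s=\bigcup_{\substack{c\le i<s\\ i\text{ open}}}\big[k^{s-i},\,k^{s-i}+k^{s-i-1}\big). \]
  Thus $H_{s+1}$ is $kH_s+[k]$, together with the integer $k$ if $s$ is open. For $c\le s\le t$, let $B_s$ consist of the $x(u_s)$ least nonnegative integers outside $H_s$, and let $B_s^+$ consist of the $x_s^+$ least ones outside $H_{s+1}$. Note that $0\in B_s$, and that $B_{s+1}=B_s^+$ for $s<t$.

  The set $kB_s+[k]$ consists of the $kx(u_s)$ least nonnegative integers outside $kH_s+[k]$. It contains $k$, because $x(u_s)\ge2$ and the elements of $kH_s+[k]$ are at least $k^2$. Therefore
  \begin{equation}\label{eq:nested}
    B_s^+\subset kB_s+[k],\qquad\text{and}\qquad k\in(kB_s+[k])\setminus B_s^+\ \text{ if $s$ is open.}
  \end{equation}
  Put $d=3n+2$. The base $k$ expansion of an element of $H_s$ begins with $10$. There are $k^{3n}\ge M$ integers with $d$ digits whose expansion begins with $11$. So $B_s$ and $B_s^+$ lie in $[0,k^d)$. In particular they depend only on $\min(s-c,d)$ and on the states and the predicted symbols at the times in $[s-d,s]\cap[c,s]$.

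  Suppose that the break $t$ is finite, so that it is open. Consider the pairs $(w,j)$ in which $w$ has length $L$, can be read from $u_t$ and does not begin with the predicted symbol, and $0\le j<x(u_t\cdot w)$. Their number is $k^{L-1}(kx(u_t)-x_t^+)$. By \eqref{eq:nested} and Lemma~\ref{lmm:groups}(\ref{itm:few}) there is an injective map $(w,j)\mapsto z$ such that
  \begin{gather}
    \lfloor z/k^{L-1}\rfloor\in(kB_t+[k])\setminus B_t^+,\label{eq:break}\\
    z=k^L+\nu(w)M+j\quad\text{if $w$ is ambiguous.}\label{eq:run}
  \end{gather}
  Fix one such map for each value of $u_t$, $B_t$, $B_t^+$ and the predicted symbol. For the run block we use it with $w=y|_{(t,t+L]}$. From \eqref{eq:nested} and \eqref{eq:break} we get
  \begin{equation}\label{eq:prefix}
    \lfloor z/k^{t+L-s}\rfloor\in B_s\qquad(c\le s\le t).
  \end{equation}

  \begin{definition}
    The \emph{index} of a finite block $(c,c']$ is $\lfloor z/k^{c'-c}\rfloor$, and its \emph{digits} are the last $c'-c$ digits of $z$ in base $k$, written at the times in $(c,c']$. For a block $(-\infty,c']$ the digits are those of $z$, preceded by zeros. A run block with $t=\infty$ has index $0$ and all digits $0$. In every block, $z$ is computed with $j$ equal to the index of the next block. The resulting sequence of digits defines a map $\psi:\mathsf X_G\to[k]^{\mathbb Z}$.
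  \end{definition}

  The index of a block starting at $c$ is less than $x(u_c)$. For a run block this follows from \eqref{eq:prefix}, as $H_c$ is empty. So $j$ lies in the required range. The definition is not circular, since the index of a regular block does not depend on $j$ and the block after a run block is regular.

  \begin{proposition}\label{prop:psi}
    The map $\psi$ commutes with the shift and has the following properties.
    \begin{enumerate}
      \item\label{itm:window} The digit $\psi(e)_s$ is determined by the labels of $e$ within distance $O(L)$ of $s$.
      \item\label{itm:closing} If $e$ and $e'$ agree on $(-\infty,0]$, and $\psi(e)$ and $\psi(e')$ agree on $(-\infty,3L]$, then $e_1=e'_1$.
    \end{enumerate}
  \end{proposition}
  \begin{proof}
    No choice made above depends on the position, so $\psi$ commutes with the shift.

    (\ref{itm:window}) Consider a block which ends at a finite time $c'$. We claim that its $z$ is determined by $j$ and the labels within distance $O(L)$ of $c'$. By Lemma~\ref{lmm:cuts}(\ref{itm:local}) these labels determine the kind of the block and its word $w$, and for a run block also $\min(t-c,d)$. If $w$ is ambiguous, the claim follows from \eqref{eq:regular} or \eqref{eq:run}. If it is not, then by Remark~\ref{rmk:left} the labels determine the states from $d$ steps before the beginning of $w$ up to $c'$. Hence they determine which map $(w,j)\mapsto z$ is used, and the claim follows.

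    Next, the index of a block starting at $c$ is determined by the labels within distance $O(L)$ of $c$. For a regular block this follows from the claim, because the index does not depend on $j$. For a run block with a finite break we have $z<k^{d+L}$ by \eqref{eq:prefix}. So the index of a run block is $0$ if $t-c\ge d$. If $t-c<d$, we apply the claim, in which $j$ is the index of a regular block.

    Finally, if $s$ lies in a run block and $s\le t-d$, then the digit at $s$ is $0$. Otherwise $s$ is within $3L$ of the end of its block, and the two preceding paragraphs determine $j$ and then $z$.

    (\ref{itm:closing}) By Lemma~\ref{lmm:cuts}(\ref{itm:causal}) the two points have the same blocks ending by time $0$, and their blocks containing time $1$ have the same left end $c$ and the same kind.

    Suppose that $c$ is finite. We show that these two blocks have the same index. A regular block which ends by time $0$ has the same initial state and word in both points, and so the same index. It also has the same digits, hence the same $z$, and by injectivity the same $j$. A run block which ends by time $0$ either starts at $-\infty$, or follows such a regular block and so has the same index in both points. In either case its digits show that it has the same $z$, and so the same $j$. Now apply this to the block which ends at $c$.

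    It follows that, for $s\le3L$ lying in both blocks, the integer $N_s$ written by the index followed by the digits up to time $s$ is the same for $e$ and $e'$. This also holds when $c=-\infty$, where $N_s$ is written by the digits alone.

    If the blocks are regular, then they have the same length and the same $z$, and so the same word. Suppose that they are run blocks, with breaks $t\le t'$. If $t>0$, then both points have the predicted symbol at time $1$. If $t=t'\le0$, then they use the same injective map and have the same $z$, and so the same word $w$. Since $t<0$ forces $t'=t$, only the case $t=0<t'$ remains. In that case $N_1\notin B_0^+$ by \eqref{eq:break} applied to $e$. But $N_1\in B_1=B_0^+$ by \eqref{eq:prefix} applied to $e'$, or because $N_1=0$ if $t'=\infty$. So this case does not occur. Thus $e_1$ and $e'_1$ have the same label, and as $G$ is right resolving they are equal.
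  \end{proof}

  It remains to recode the right closing map $\psi$ to a right resolving one, by the method of Kitchens \cite[\S5.1]{LinM95}.

  \begin{proof}[Proof of Theorem~\ref{thm:at}]
    The sequences $\big((e_t,\psi(e)_{t+3L})\big)_{t\in\mathbb Z}$, for $e$ in $\mathsf X_G$, form a shift conjugate to $\mathsf X_G$. It is therefore an irreducible $N$-step shift of finite type for some $N\ge1$. Let $E$ be the graph whose states and edges are its words of lengths $N$ and $N+1$. If the last symbol of an edge is $(f,i)$, let its input be $i$ and its output the label of $f$.

    Two edges leaving the same state of $E$ can be preceded by a common left infinite path. By Proposition~\ref{prop:psi}(\ref{itm:closing}) they are equal if they have the same input. So every state has at most $k$ outgoing edges. Since $E$ is irreducible and has spectral radius $k$, every state has exactly $k$. Hence $E$ is a $k$-encoder for $Y$. Its input at time $t$ is $\psi(e)_{t+3L}$, which by Proposition~\ref{prop:psi}(\ref{itm:window}) is determined by the outputs within distance $O(L)$ of $t$.
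  \end{proof}

  Theorems~\ref{thm:lower}, \ref{thm:below} and \ref{thm:at} together give the order of growth announced in the introduction. We have not tried to find the best constants in the exponent.

  \begin{corollary}\label{cor:order}
    There are absolute constants $c,C>0$ and $n_0$ with the following property. Let $k\ge2$ and $n\ge n_0$, and consider any one of these classes of shifts with at most $n$ states:
    \begin{enumerate}
      \item the shifts of almost finite type with entropy $\log k$;
      \item the shifts of almost finite type with entropy greater than $\log k$;
      \item the irreducible sofic shifts with entropy greater than $\log k$.
    \end{enumerate}
    Then every shift in the class has a $k$-encoder with a decoder of window at most $k^{Cn}$, and some shift in the class has none with a decoder of window less than $k^{cn}$.
  \end{corollary}

\end{document}
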